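\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\toisom}{\xrightarrow{\sim}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\gtX}{\mathfrak X}
\newcommand{\gta}{\mathfrak a}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\hatA}{\widehat A}
\newcommand{\us}{\underline s}
\newcommand{\ut}{\underline t}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}
\title{Laurent series and tubular descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subscheme of a scheme $X$ of finite type over a field. Ben-Bassat and Temkin proved that coherent sheaves on $X$ are obtained by gluing coherent sheaves on $X-Z$ and on the formal completion along $Z$ over a Berkovich space $W$. We give a short proof based on the flatness of noetherian completions and an inspection of Laurent monomials. It does not use Kiehl's theorem, blow ups, or any earlier formal gluing theorem.
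\end{abstract}

\maketitle

\section{Introduction}

Our goal is to give an elementary proof of the tubular descent theorem of Ben-Bassat and Temkin \cite[Theorem 2.4.8]{BT}. Let $X$ be a scheme of finite type over a trivially valued field $k$, let $Z$ be a closed subscheme with complement $U$, and let $\gtX$ be the formal completion of $X$ along $Z$. The theorem says that
$$\Coh(X)\toisom\Coh(U)\times_{\Coh(W)}\Coh(\gtX),$$
where the $k$-analytic space $W=X_\eta-U_\eta-Z_\eta$ is the punctured tubular neighborhood of $Z$. We prove it in full: $k$ and $Z$ are arbitrary, and $X$ need not be reduced or separated.

\subsection{Choice of the method}
The proof in \cite{BT} identifies $\Coh(X)$, $\Coh(U)$ and $\Coh(\gtX)$ with categories of analytic sheaves, and glues on $X_\eta$. These identifications rest on Kiehl's theorem that every coherent sheaf on an affinoid space comes from a finite module (\cite{K}, \cite[\S1.2]{Be1}). That theorem, proved by successive approximation in Banach modules, carries the weight of the argument. Indeed, let $X=\Spec(A)$, $Z=V(f)$ and $0<r<1$. The domains $\{|f|\le r\}$, $\{|f|\ge r\}$ and $\{|f|=r\}$ of $X_\eta$ have algebras $\hatA$, $A_f$ and $\hatA_f$, so Kiehl's theorem for this covering is already the desired gluing of modules.

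We never have to algebraize an analytic sheaf. The sheaves on $W$ that occur in a descent datum come from modules to begin with, and it suffices to know their global sections when $X$ is affine. Then $W$ is a closed subspace of a punctured polydisc, and the sections are computed by a single complex of Laurent series rings, which does not involve the equations of $X$. This complex is exact up to torsion because a monomial of non-negative degree has a non-negative exponent. The glued module is then a fiber product of modules of sections. All $Z$ are treated at once, with no reduction to divisors.

\subsection{Overview of the paper}
In \S\ref{descsec} we recall the definitions, state the key Lemma \ref{keylem}, and deduce the theorem from it. The lemma is proved in \S\ref{keysec}. Section \ref{discsec} contains an example and a comment on the formulation in \cite{BT}; neither is used in the proof.

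\subsection{Related work}
The space $W$ appears in \cite{Th} and \cite{BT}. Louis \cite{L} extended tubular descent to locally noetherian schemes by means of adic spaces, treating the locally principal case first and reducing to it by a blow up. Achinger and Youcis \cite[\S4]{AY} prove a version for algebraic spaces. Hennion, Porta and Vezzosi \cite{HPV} prove one for almost perfect complexes on stacks and compare it with \cite{BT}.

Each ingredient below has a precedent. We pass from $U$ to $W$ by the support morphism, as in \cite{L}. Our covering of $W$, and the observation that the rings involved do not depend on the radii, come from \cite[\S4.2, \S4.4]{BT}, where they serve to describe $W$ after the theorem has been proved. The decomposition by monomials is the one in Serre's computation of the cohomology of projective space, see \cite[III.5.1]{Ha}. The fiber product is the classical device of formal gluing, for which see \cite{A,FR,BL,Bh}. The statement of the key lemma could also be extracted from the theorem on formal functions for a blow up. Our contribution is to combine these ideas into a direct proof, which quotes none of the results just listed.

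\subsection{Conventions}\label{convsec}
A $k$-variety is a $k$-scheme of finite type. Sheaves on analytic spaces are taken in the G-topology. From commutative algebra we use that the $I$-adic completion $\hatA$ of a noetherian ring $A$ is flat over $A$ and satisfies $\hatA/I^d\hatA=A/I^d$ \cite[Chapter 10]{AM}. We identify coherent sheaves on $\Spf(\hatA)$ with finite $\hatA$-modules \cite[II.9.7]{Ha}. From analytic geometry we use only the foundations needed to state the theorem, which are recalled next.

\section{Tubular descent}\label{descsec}

\subsection{The descent data}

\subsubsection{Generic fibers}
We follow \cite[\S1]{Be1} and \cite[\S1]{Be2}. Let $R=k[\ut][[\us]]$, where $\ut$ and $\us$ are finite tuples of variables, and let $\gta\subseteq R$ be an ideal. The generic fiber of $\Spf(R/\gta)$ is the closed subspace defined by $\gta$ in the polydisc $\{|t_i|\le 1,\ |s_i|<1\}$. The generic fiber of a finite $R/\gta$-module $H$ is the sheaf whose sections on an affinoid domain $D$ are
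\begin{equation}\label{etaeq}
H_\eta(D)=H\otimes_{R/\gta}\calO(D).
\end{equation}
(This definition, like that of the structure sheaf, relies on Tate's acyclicity theorem.) These constructions globalize, and they apply to varieties, for which $\us$ is empty. A finite open covering of a variety $X$ induces an admissible covering of $X_\eta$, compatibly with intersections.

Sending a semivaluation to its kernel defines the \emph{support morphism} of ringed sites $\sigma\colon X_\eta\to X$. It is functorial in $X$, and $\sigma^*\calF=\calF_\eta$ for $\calF\in\Coh(X)$, as one sees from a local presentation of $\calF$.

\subsubsection{Restriction to $W$}
Let $X,Z,U,\gtX$ be as in the introduction. We have $\gtX_\eta=X_\eta-U_\eta$ by \cite[1.3]{Be2}. Put
$$V=X_\eta-Z_\eta=\sigma^{-1}(U),\qquad W=V\cap\gtX_\eta.$$
For $\calG\in\Coh(U)$ and $\calH\in\Coh(\gtX)$ put $\calG_W=(\sigma^*\calG)|_W$ and $\calH_W=\calH_\eta|_W$. The category $\Coh(U)\times_{\Coh(W)}\Coh(\gtX)$ consists of the triples $(\calG,\calH,\phi)$ with $\phi\colon\calG_W\toisom\calH_W$. For $\calF\in\Coh(X)$, both $(\calF|_U)_W$ and $\widehat\calF_W$ are canonically $\calF_\eta|_W$. Thus $\calF$ defines a triple, which we denote by $\Phi(\calF)$.

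\begin{rem}\label{samerem}
In \cite{BT} the sheaf $\calG_W$ is written as $(\Res^{-1}\calG_\eta)|_W$, where $\Res\colon\Coh(V)\to\Coh(U_\eta)$ is the restriction. Since $\Res(\sigma^*\calG)=\calG_\eta$, any quasi-inverse of $\Res$ takes $\calG_\eta$ to $\sigma^*\calG$, up to canonical isomorphism. So our category of triples and our functor $\Phi$ are those of \cite{BT}. We do not need to know that $\Res$ is invertible, but see \S\ref{ressec}.
\end{rem}

\subsection{The descent theorem}

\subsubsection{The key lemma}\label{affsec}
Suppose that $X=\Spec(A)$ and $Z$ is defined by $I=(f_1,\dots,f_n)$ with $n\ge1$. Let $\hatA$ be the $I$-adic completion. Call an $A$-module \emph{torsion} if each of its elements is killed by a power of $I$. Call a homomorphism a \emph{$U$-isomorphism} if its kernel and cokernel are torsion, that is, if it becomes bijective upon inverting any one of the $f_i$. The following lemma will be proved in \S\ref{keysec}.

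\begin{lem}\label{keylem}
Keep the notation of \S\ref{affsec}.

(i) For a finite $\hatA$-module $H$, the map $H\to\Gamma(W,H_W)$ is a $U$-isomorphism.

(ii) For $\calG\in\Coh(U)$, the map $\Gamma(U,\calG)\otimes_A\hatA\to\Gamma(W,\calG_W)$ is bijective.
\end{lem}

\subsubsection{The main result}
The lemma lets us write down the inverse of $\Phi$.

\begin{theor}[Ben-Bassat--Temkin]\label{mainthm}
For every $k$-variety $X$ and closed subscheme $Z$, the functor
$$\Phi\colon\Coh(X)\to\Coh(U)\times_{\Coh(W)}\Coh(\gtX)$$
is an equivalence of $k$-linear tensor abelian categories.
\end{theor}

\begin{proof}
Restriction and completion are exact $k$-linear tensor functors, so we only have to show that $\Phi$ is an equivalence of categories.

Step 1. {\it We may assume that $X$ is affine.} The space attached to an open $X'\subseteq X$ and $Z\cap X'$ is $W\cap X'_\eta$. Sheaves glue along admissible coverings and coherence is a local condition, so $X'\mapsto\Coh(W\cap X'_\eta)$ is a stack on $X$. Hence $\Phi$ comes from a morphism of Zariski stacks, and it suffices to treat affine opens.

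We now use the notation of \S\ref{affsec}. A torsion module $P$ is a union of modules over the rings $A/I^d$, so $P=P\otimes_A\hatA$. Applying this to a kernel and a cokernel, and using flatness, we obtain:
\begin{equation}\label{conseq}
\text{a $U$-isomorphism $u$ is bijective whenever $u\otimes_A\hatA$ is.}
\end{equation}

Step 2. {\it Every triple $(\calG,H,\phi)$ comes from a finite $A$-module.} Let $N=\Gamma(U,\calG)$ and $L=\Gamma(W,H_W)$. Then $\phi$ gives a map $N\to L$, and we set
$$F=N\times_LH.$$
By Lemma \ref{keylem}, $N\otimes_A\hatA=L$, and the kernel $K$ and cokernel $Q$ of $H\to L$ are torsion. Consider the commutative diagram
$$\xymatrix@R=1.2pc{
0\ar[r]&K\ar[r]\ar@{=}[d]&F\ar[r]\ar[d]&N\ar[r]\ar[d]&Q\ar[r]\ar@{=}[d]&0\\
0\ar[r]&K\ar[r]&H\ar[r]&L\ar[r]&Q\ar[r]&0.}$$
The image of $N$ in $Q$ generates $Q$ over $\hatA$, and it is an $\hatA$-submodule because $Q$ is torsion. So $N\to Q$ is onto, and both rows are exact. In particular $F\to N$ is a $U$-isomorphism, that is, $\widetilde F|_U\toisom\calG$. Tensoring the top row with $\hatA$ and applying the five lemma gives $F\otimes_A\hatA\toisom H$.

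Choose a finite submodule $F'\subseteq F$ that generates $H$ over $\hatA$ and each $N_{f_i}$ over $A_{f_i}$. Then $F'=F$ by (\ref{conseq}), so $F$ is finite. The two morphisms $F_\eta|_W\to H_W$, through $\calG$ and $\phi$ and through $H$, agree on $F$ by the definition of the fiber product. Hence they are equal, and $\Phi(F)\toisom(\calG,H,\phi)$.

Step 3. {\it This construction is quasi-inverse to $\Phi$.} The module $F$ and the last isomorphism are functorial in the triple. If the triple is $\Phi(M)$, there is a natural map $M\to F$. By Step 2 it is a $U$-isomorphism and becomes bijective after tensoring with $\hatA$. By (\ref{conseq}) it is bijective.
\end{proof}

\section{Proof of the key lemma}\label{keysec}

\subsection{The Laurent complex}
Let $B=k[\ut]$ and $R=B[[s_1,\dots,s_n]]$ with $n\ge1$. The \emph{degree} of a Laurent monomial $\us^a$, $a\in\mathbf Z^n$, is $a_1+\dots+a_n$. For $J\subseteq\{1,\dots,n\}$ let $C_J$ be the ring of formal series $\sum b_a\us^a$, with $b_a\in B$, such that only the $s_j$ with $j\in J$ occur with negative exponents, and for each $d$ there are only finitely many terms of degree at most $d$. Thus $C_\emptyset=R$. For any $j\in J$, grouping the terms by degree gives
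\begin{equation}\label{laurenteq}
C_J=S_J((s_j)),\qquad\text{where } S_J=B[\,s_i/s_l:\ 1\le i\le n,\ l\in J\,].
\end{equation}
Put $C^p=\bigoplus_{|J|=p}C_J$. The alternating sums of the inclusions define a complex of $R$-modules
$$C^\bullet\colon\quad 0\to R\to C^1\to C^2\to\dots\to C^n\to0.$$

\begin{lem}\label{complexlem}
For every $R$-module $H$ and every $i$, the complex $(H\otimes_RC^\bullet)[s_i^{-1}]$ is exact.
\end{lem}

\begin{proof}
A bounded exact complex of flat modules stays exact after tensoring with any module. So the following two steps suffice.

Step 1. {\it The complex $C^\bullet[s_i^{-1}]$ is exact.} Let $C^\bullet_{\ge0}$ be the subcomplex of series with no terms of negative degree. Every series is carried into it by a power of $s_i$, so it is enough to show that $C^\bullet_{\ge0}$ is exact. We have
$$C^\bullet_{\ge0}=\prod_{d\ge0}\ \bigoplus_{a_1+\dots+a_n=d}C^\bullet(a),$$
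where $C^\bullet(a)$ has one summand $B\us^a$ for each $J$ containing $\{j:a_j<0\}$. As $d\ge0$, some $a_l$ is non-negative. Then $J\mapsto J\cup\{l\}$ matches the summands with $l\notin J$ bijectively with those with $l\in J$. So $C^\bullet(a)$ is the cone of an isomorphism, and it is exact.

Step 2. {\it Each $C_J$ is flat over $R$.} We may assume that $J\neq\emptyset$. Pick $j\in J$, and let $R'\subseteq S_J[[s_j]]$ be the subring generated by $R$ and $S_J$. It is finitely generated over $R$, hence noetherian. Every $s_i$ lies in $s_jS_J$, so for each $d$ the subring $S_J[s_j]+s_j^dR'$ contains $R$ and therefore equals $R'$. Thus the first of the maps
$$S_J[s_j]/(s_j^d)\to R'/(s_j^d)\to S_J[[s_j]]/(s_j^d)$$
is onto. The composite is bijective, so both maps are. Hence $S_J[[s_j]]$ is the $s_j$-adic completion of $R'$, and it is flat over $R'$. It follows that $C_J$ is flat over $R'[s_j^{-1}]=R[s_l^{-1}:l\in J]$, which is a localization of $R$.
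\end{proof}

\subsection{Sections over $W$}
It remains to recognize $C^\bullet$ as an augmented \v Cech complex.

\begin{proof}[Proof of Lemma \ref{keylem}]
(i) Choose a surjection $B=k[\ut]\to A$. Sending $s_i$ to $f_i$ gives a presentation $\hatA=R/\gta$. Put $\rho=\max_i|s_i|$. By definition, $W$ is the closed subspace defined by $\gta$ in
$$\Omega=\{|t_i|\le1\text{ for all }i,\ \ 0<\rho<1\}.$$
For $J\ne\emptyset$ let $\Omega_J\subseteq\Omega$ be the locus where $|s_j|=\rho$ for all $j\in J$. The $\Omega_{\{j\}}$ form a finite covering of $\Omega$ by closed analytic domains, which is therefore admissible, and the $\Omega_J$ are their intersections.

Each $\Omega_J$ is admissibly exhausted by the affinoid domains $\Omega_J\cap\{\varepsilon\le\rho\le1-\varepsilon\}$ with $0<\varepsilon<\frac12$. Fix $j\in J$. In the coordinates $\ut$, $s_i/s_j$ $(i\ne j)$ and $s_j$, such a domain is a product of closed unit discs, unit circles and an annulus. Since $k$ is trivially valued, the discs and circles contribute the ring $S_J$ with the trivial norm. So the functions on this domain are the series $\sum_{d\in\mathbf Z}c_ds_j^d$ with $c_d\in S_J$ and
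$$\|c_d\|\max\big(\varepsilon^d,(1-\varepsilon)^d\big)\to0\quad\text{as }|d|\to\infty.$$
As $\|c_d\|$ is $0$ or $1$, this just says that $c_d=0$ for $d\ll0$. By (\ref{laurenteq}) the ring of functions is $C_J$, for every $\varepsilon$. The restriction maps are the inclusions of series, because they are continuous and fix Laurent polynomials. Now (\ref{etaeq}) gives $\Gamma(W\cap\Omega_J,H_W)=H\otimes_RC_J$, and the sheaf axiom gives
\begin{equation}\label{kereq}
\Gamma(W,H_W)=\Ker(H\otimes_RC^1\to H\otimes_RC^2).
\end{equation}
Since $s_i$ acts on $H$ as $f_i$, assertion (i) follows from Lemma \ref{complexlem}.

(ii) Let $N=\Gamma(U,\calG)$ and choose a finite submodule $M\subseteq N$ with $\widetilde M|_U=\calG$. Then $\calG_W=H_W$ for $H=M\otimes_A\hatA$. In the sequence
$$H\to N\otimes_A\hatA\xrightarrow{\ \beta\ }\Gamma(W,H_W)$$
the first map is a $U$-isomorphism by the choice of $M$, and the composite is one by (i). Hence $\beta$ is a $U$-isomorphism.

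It now suffices to check that the source and the target of $\beta$ are modules $P$ with $P\toisom\Gamma(U,\widetilde P)$. This property holds when some $f_i$ is invertible on $P$, and it passes to finite direct sums and kernels. So the target has it by (\ref{kereq}). The source has it because, by flatness, it is the kernel of $\bigoplus_iN_{f_i}\otimes_A\hatA\to\bigoplus_{i<j}N_{f_if_j}\otimes_A\hatA$.
\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\section{An example and discussion}\label{discsec}

\subsection{An example}
\begin{exam}
Let $Z$ be the origin in $X=\Spec(k[s_1,\dots,s_n])$. For $n=1$ the complex $C^\bullet$ is $k[[s_1]]\to k((s_1))$. For $n\ge2$ formula (\ref{kereq}) reads $\calO(W)=\bigcap_jC_{\{j\}}=k[[\us]]$, which is the Laurent series proof of Hartogs' theorem. In both cases the only cohomology of $C^\bullet$ is in the last place. It is spanned by the monomials all of whose exponents are negative, and it is torsion.
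\end{exam}

\subsection{Discussion}\label{ressec}
The notation $\Res^{-1}$ in \cite{BT} presupposes that $\Res\colon\Coh(V)\to\Coh(U_\eta)$ is an equivalence. This is a statement about arbitrary coherent analytic sheaves, and by Remark \ref{samerem} the descent does not depend on it. So that the original formulation can be read literally, we recall how it follows from Kiehl's theorem; the argument is that of \cite[\S4.1]{BT}.

It suffices to show that $\sigma^*\colon\Coh(U)\to\Coh(V)$ is an equivalence for every pair $U\subseteq X$, since $\Res\circ\sigma^*$ is the same functor for the pair $U\subseteq U$. The claim is local on $X$ and on $U$, so let $X=\Spec(A)$ and $U=\Spec(A_f)$. Then $V$ is exhausted by the affinoid domains $\{|f|\ge r\}$ with $0<r<1$. Each has algebra $A\{rT\}/(fT-1)=A_f$, so by Kiehl's theorem its coherent sheaves are the finite $A_f$-modules, compatibly with restriction. The same therefore holds for $V$.

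\end{document}
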